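# Erased transport is sound under all consistent erased postulates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Martin-Löf type theory with erasure annotations, a hierarchy of universes, identity types and quotients. Programs may transport along an erased identity proof, provided that the motive uses the endpoint and the proof only in erased positions. This is the principle known as []-cong. We prove that extraction, which compiles every transport to a no-op, is sound in *every* consistent context of erased postulates. A program of type $\mathbb N$ is extracted to code that evaluates to a numeral, under both strict and non-strict evaluation, and the program is provably equal to that numeral. In particular, []-cong can safely be combined with erased univalence. Earlier soundness theorems for such calculi either exclude erased transport or require postulates that can be implemented using equality reflection. The proof is a gluing argument in a higher topos, in which compile-time information forms flabby types and run-time information forms constant types.

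## 1 Introduction

Languages such as Agda let the programmer mark parts of a program as erased, and the compiler removes those parts. Three things are commonly wanted in the erased part:

1. *Postulates.* An axiom such as function extensionality has no code, but it should be usable in correctness proofs.
2. *Univalence.* This axiom makes identity proofs informative, but one would like to reason with it at no run-time cost.
3. *Transport.* A value should be usable at a provably equal type without the proof being computed.

Without a restriction these features clash. Univalence gives a proof $e:\mathsf{Id}\;\mathsf U\;\mathbb N\;\mathbb N$ that exchanges $0$ and $1$. Transporting $0$ along $e$ provably gives $1$, but the compiled code returns $0$.

The accepted remedy is to allow transport along an erased proof only when the motive does not use the erased data at run time. The rule is usually packaged as an operation

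$$[]\text{-}\mathsf{cong}:\mathsf{Erased}\,(\mathsf{Id}\;A\;x\;y)\to\mathsf{Id}\;(\mathsf{Erased}\,A)\;[x]\;[y]$$

(Danielsson 2019; 2026). It blocks the example above. To our knowledge it has remained open whether it blocks every such example when transport is compiled to a no-op. We prove that it does, for arbitrary postulates.

> **Main theorem** (Theorem 6.3). Let $\Delta$ be a consistent context, and let $\Delta\vdash t:\mathbb N$ use the variables of $\Delta$ only in erased positions. Then the code extracted from $t$ evaluates to a numeral $\underline k$, and $\mathsf{Id}\;\mathbb N\;\underline k\;t$ is inhabited in $\Delta$.

There are three obstacles. Transport along a postulate is stuck in the source language, and so are types computed from its result, so a logical relation defined by reduction does not apply. Equality reflection would remove the stuck terms, but it contradicts univalence. Finally, a consistent context need not have a standard model: it may, for instance, assert that type theory is inconsistent.

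Our contributions are as follows:

1. Section 4 gives a setting for reasoning about the terms of any context up to homotopy. It requires no extensionality principle in the object theory.
2. Section 5 introduces *carriers*, which separate the compile-time information about a term from its run-time part. We show that carriers form a universe and support erased transport.
3. Section 6 proves soundness of extraction. The theorem also covers quotients with erased higher constructors, and erased matches on weak pairs and units.

The proofs have not been mechanized. The metatheory is ZFC with countably many inaccessible cardinals.

## 2 Relation to the state of the art

### 2.1 Erased postulates

Abel, Danielsson and Eriksson (2026) prove extraction sound in consistent erased contexts, for a graded theory with modes in the style of Atkey (2018). Their theorem excludes erased matches on weak pairs in open programs, and the calculus they present has no identity types. Theocharis and Brady (2026) prove correctness of extraction for closed terms by gluing.

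The closest work is that of Danielsson (2026), who extends the guarantee for consistent erased postulates to identity types and quotients. He shows that unrestricted erased transport is safe when there are no postulates or quotients, and also when the postulates can be implemented using equality reflection. Since unrestricted transport is incompatible with erased univalence, he studies []-cong. Our theorem shows that, for []-cong, consistency is the only condition needed.

### 2.2 Erased univalence

Abel, Danielsson and Vezzosi (2021) treat a cubical theory in which glue types and higher constructors are erased. That work concerns closed programs of one fixed theory, in which transport is a type-directed operation. Here the identity type is Martin-Löf's, the postulates are arbitrary, and transport leaves no code.

### 2.3 Techniques

We glue along a weak morphism of models (Kaposi, Huber and Sattler 2019). Homotopical gluing has been used for homotopy canonicity by Shulman (2015), Kapulkin and Sattler, and Bocquet (2023). Reading a presheaf as a homotopy type through its category of elements goes back to Grothendieck (see Cisinski 2006).

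Flabby types were studied by Blechschmidt (2018), Escardó (2021) and de Jong and Escardó (2026), and the basic closure properties in Lemma 4.6 come from that line of work. Giving postulates default witnesses recalls the exceptional translation of Pédrot and Tabareau (2018). The use of constant and connected types comes from cohesion (Shulman 2018), and resembles the bridges of Nuyts, Vezzosi and Devriese (2017).

## 3 Type theory with erasure

### 3.1 Syntax and typing

The theory $\mathsf T$ is intensional Martin-Löf type theory, with grades $p,r\in\{0,\omega\}$ on some of its formers. It has:

- universes $\mathsf U_i:\mathsf U_{i+1}$, and a lifting $\mathsf{Lift}$ with $\beta$ and $\eta$;
- function types $\Pi_p(x{:}A)B$, with $\beta$ and $\eta$;
- strong types $\Sigma_{\&,p}$ and $\top_{\&}$, with projections and $\eta$;
- weak types $\Sigma_{\otimes,p}$ and $\top_\otimes$, with eliminators $\mathsf{prodrec}_{r,p}$ and $\mathsf{unitrec}_r$;
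- $\bot$ with $\mathsf{emptyrec}_r$, and $\mathbb N$ with $\mathsf{natrec}$;
- identity types, with two eliminators $\mathsf J_0$ and $\mathsf J_\omega$ that both have the usual typing and computation rules;
- set quotients $A/R$, with constructors $\mathsf{class}$, $\mathsf{resp}$ and $\mathsf{set}$, and an eliminator $\mathsf{qrec}$ that computes only on $\mathsf{class}$.

Put $\mathsf{Erased}\,A=\Sigma_{k,0}\,A\,\top_k$ and $[x]=(x,\star)$, where $k$ is $\&$ or $\otimes$. For $e:\mathsf{Id}\;A\;x\;y$ there is also a primitive $[]\text{-}\mathsf{cong}\;e:\mathsf{Id}\;(\mathsf{Erased}\,A)\;[x]\;[y]$, which computes to $\mathsf{refl}$ on $\mathsf{refl}$.

Motives may lie in any universe. Grades must match in typing and conversion, and play no other role there. Terms carry the type annotations needed for interpretation in models (Streicher 1991); usage and extraction ignore these annotations. A context is *consistent* if $\bot$ has no term in it.

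### 3.2 Usage

The judgement $V\blacktriangleright t$ says that $t$ can be run when the variables in the set $V$ are available. We write $V\blacktriangleright_p t$ for the condition that is $V\blacktriangleright t$ if $p=\omega$, and is vacuous if $p=0$. Likewise $V+_px$ is $V\cup\{x\}$ if $p=\omega$, and $V$ if $p=0$.

| Term | Condition |
|---|---|
| $x$ | $x\in V$ |
| $\mathsf U_i,\ \bot,\ \top_k,\ \mathbb N,\ \star,\ \mathsf{zero},\ \mathsf{refl},\ []\text{-}\mathsf{cong}\;e$ | none |
| $\Pi_p(x{:}A)B,\ \Sigma_{k,p}(x{:}A)B$ | $V\blacktriangleright_pA$ and $V+_px\blacktriangleright B$ |
| $\mathsf{Id}\;A\;t\;u$ | $V\blacktriangleright A,\ t,\ u$ |
| $A/R,\ \mathsf{Lift}\,A$ | $V\blacktriangleright A$ |
| $\lambda^px.t$ | $V+_px\blacktriangleright t$ |
| $t\,^pu$ | $V\blacktriangleright t$ and $V\blacktriangleright_pu$ |
| $(t,u)_{k,p}$ | $V\blacktriangleright_pt$ and $V\blacktriangleright u$ |
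| $\mathsf{fst}_\omega t,\ \mathsf{snd}_pt,\ \mathsf{suc}\,t,\ \mathsf{class}\,t,\ \mathsf{lift}\,t,\ \mathsf{lower}\,t$ | $V\blacktriangleright t$ |
| $\mathsf{prodrec}_{r,p}(C;t;xy.u)$ | $V\blacktriangleright_rt$ and $V+_{rp}x+_ry\blacktriangleright u$ |
| $\mathsf{unitrec}_r(C;t;u)$ | $V\blacktriangleright_rt$ and $V\blacktriangleright u$ |
| $\mathsf{emptyrec}_r(C;t)$ | $V\blacktriangleright_rt$ |
| $\mathsf{natrec}(C;z;mh.s;n)$ | $V\blacktriangleright z,\ n$ and $V\cup\{m,h\}\blacktriangleright s$ |
| $\mathsf{qrec}(C;x.t;\dots;q)$ | $V\cup\{x\}\blacktriangleright t$ and $V\blacktriangleright q$ |
| $\mathsf J_r(ye.P;u;e')$ | $V+_ry+_re\blacktriangleright P$, $\ V\blacktriangleright u$ and $V\blacktriangleright_re'$ |

Here $rp=\omega$ only if $r=p=\omega$. There are no clauses for $\mathsf{fst}_0$, $\mathsf{resp}$ and $\mathsf{set}$. Subterms that the table does not mention are unconstrained, including all motives except that of $\mathsf J$.

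On their common fragment, this judgement contains the run-time mode of Abel, Danielsson and Eriksson (2026, Section 8) for the erasure modality. We take the two grades of $\Pi$ and $\Sigma$ to be equal, as in Agda.

### 3.3 Extraction

The target is the untyped $\lambda$-calculus of the same paper. It has pairs, $\star$, $\mathsf{zero}$, $\mathsf{suc}$, their eliminators, a dummy value $\mathsf{dummy}$, and a looping term $\mathsf{loop}$. Evaluation is weak and deterministic. Lambdas, constructor applications and $\mathsf{dummy}$ are values. The *strict* variant evaluates the argument of a function before $\beta$-reduction, and the *non-strict* variant does not.

We write $a\mathbin{/\!/}b$ for $a$ in the non-strict case and $b$ in the strict case. Put $\mathsf{app}_\omega(v,v')=v\,v'$ and $\mathsf{app}_0(v,v')=v\mathbin{/\!/}v\;\mathsf{dummy}$.

**Definition 3.1 (Extraction).** Type formers, $\mathsf{refl}$ and $[]\text{-}\mathsf{cong}$ are extracted to $\mathsf{loop}\mathbin{/\!/}\mathsf{dummy}$. The formers $\mathsf{class}$, $\mathsf{lift}$, $\mathsf{lower}$ and $\mathsf{snd}_0$ are dropped. Furthermore:

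$$\begin{aligned}
(\lambda^0x.t)^\bullet&=t^\bullet[\mathsf{loop}/x]\mathbin{/\!/}\lambda x.t^\bullet &
(t\,^pu)^\bullet&=\mathsf{app}_p(t^\bullet,u^\bullet)\\
(t,u)_{k,\omega}^\bullet&=(t^\bullet,u^\bullet)\mathbin{/\!/}(\lambda xy.(x,y))\,t^\bullet u^\bullet &
(t,u)_{k,0}^\bullet&=u^\bullet\\
(\mathsf{suc}\,t)^\bullet&=\mathsf{suc}\,t^\bullet\mathbin{/\!/}(\lambda x.\mathsf{suc}\,x)\,t^\bullet &
\mathsf{emptyrec}_r(C;t)^\bullet&=\mathsf{loop}\\
\mathsf{prodrec}_{0,p}(C;t;xy.u)^\bullet&=u^\bullet[\mathsf{loop}/x,\mathsf{loop}/y] &
\mathsf{unitrec}_0(C;t;u)^\bullet&=u^\bullet\\
\mathsf{prodrec}_{\omega,0}(C;t;xy.u)^\bullet&=(\lambda y.u^\bullet[\mathsf{loop}/x])\,t^\bullet &
\mathsf J_r(P;u;e)^\bullet&=u^\bullet\\
\mathsf{qrec}(C;x.t;\dots;q)^\bullet&=(\lambda x.t^\bullet)\,q^\bullet
\end{aligned}$$

The remaining run-time formers are mapped to their target counterparts, without motives.

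If $V\blacktriangleright t$, then the free variables of $t^\bullet$ lie in $V$. We write $v\Downarrow0$ if $v\to^*\mathsf{zero}$. We write $v\Downarrow k+1$ if $v\to^*\mathsf{suc}\,v'$ with $v'\Downarrow k$, where in the strict case $v'$ must be a numeral.

## 4 The ambient model

From now on we fix a context $\Delta$ and an evaluation strategy.

### 4.1 Presheaves

Let $\mathcal C$ be the following category. Its objects are the types $K$ in $\Delta$ that are provably contractible. Its morphisms $K'\to K$ are the terms $\Delta,K'\vdash g:K$, up to conversion. It has a terminal object $\top_\&$. Let $\mathcal B$ be the category of the finite sets $\{1,\dots,n\}$ with $n\geq1$, and all functions. An object $(K,b)$ of $\mathcal C\times\mathcal B$ is called a *stage*.

We work in simplicial presheaves on $\mathcal C\times\mathcal B$ with the injective model structure. Its cofibrations are the monomorphisms, and its weak equivalences are pointwise.

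We use the following theorem of Shulman (2019). This model category interprets Martin-Löf type theory, with types as fibrations. It has $\Sigma$, $\Pi$ with function extensionality, identity types, finite sums and natural numbers. For each sufficiently large inaccessible $\kappa$, it has a univalent universe that is closed under these formers and classifies the $\kappa$-small fibrations.

Fix such universes $\mathcal U_0,\mathcal U_1,\dots$; we suppress the liftings between them. We argue in the internal language, writing $=$ for the identity type and $\equiv$ for strict equality. Propositional truncation $\|{-}\|$ is computed pointwise, and every map between set-valued presheaves is a fibration.

We also use the homotopy extension property:

**(R)** Let $j:X\to Y$ be a monomorphism and $B$ a fibration over $Y$. If a section of $B$ over $X$ extends to $Y$ up to homotopy, then the extension is homotopic to a strict one.

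We always apply (R) in the generic context of a construction, so that the resulting operation commutes with substitution.

For a context $\Gamma$ of $\mathsf T$, let $|\Gamma|$ be the presheaf whose value at $(K,b)$ is the set of substitutions from $\Delta,K$ to $\Gamma$, up to conversion. Terms similarly give a family of sets $|A|$ indexed by $A:|\mathsf U_i|$. We call these the *syntactic* types. Every former of $\mathsf T$ acts on them, with binders represented by syntactic functions, and every conversion rule holds strictly.

### 4.2 Invariant and constant types

A type over $X$ can be regarded as a presheaf of spaces on the category of elements of $X$.

**Definition 4.1.** A type is *invariant* if it sends all morphisms lying over some $(g,\mathrm{id})$ to equivalences. It is *constant* if it sends all morphisms to equivalences. These properties can be tested on stages, so they define subtypes $\mathcal D_i\subseteq\mathcal I_i\subseteq\mathcal U_i$ of constant and invariant types.

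The slice $\mathcal C/K$ has a terminal object. Hence an invariant type over the stage $(K,b)$ is the same as a presheaf of spaces on $\mathcal B/b$. A constant type over it is the same as a space.

**Lemma 4.2 (Closure).**

1. Both classes contain every external set and are closed under $\Sigma$, $\Pi$, $=$ and truncation.
2. The type $\mathcal I_i$ is invariant, and $\mathcal D_i$ is constant.
3. There is an invariant set $\Omega$ of strict propositions such that every invariant proposition is equivalent to one of them. Constant propositions are decidable.
4. There is an invariant set $\mathbb I$ with points $0\neq1$ such that $X\to X^{\mathbb I}$ is an equivalence for every constant $X$.

*Proof.* For (1), everything except $\Pi$ is computed pointwise. The value of an invariant product at a stage is a limit over a category $\mathcal C/K\times J$, of a diagram that depends only on $J$. It therefore agrees with the product formed in presheaves on $\mathcal B/b$. In the constant case it agrees with the product formed in spaces.

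For (2), the description above shows that the value of $\mathcal I_i$ at $(K,b)$ is independent of $K$. That of $\mathcal D_i$ is independent of both $K$ and $b$.

For (3), let $\Omega(K,b)$ be the set of sieves on $b$. A constant proposition over a stage is an empty or contractible space.

For (4), let $\mathbb I$ be represented by $(\top_\&,2)$. The value of $X^{\mathbb I}$ at $(K,b)$ is the value of $X$ at $(K,b\times2)$. ∎

### 4.3 Terms up to homotopy

The syntactic types are not invariant. The next lemma shows that invariant types see only their homotopy type.

We use Theorems A and B of Quillen (1973). Theorem A says that a functor $F$ is a weak homotopy equivalence if all comma categories $F/d$ are weakly contractible. Theorem B says that if all functors $F/d\to F/d'$ are weak homotopy equivalences, then $F/d$ is the homotopy fibre of $F$ over $d$.

**Lemma 4.3 (Shapes).** For $A:|\mathsf U_i|$ there are a constant type $\lceil A\rceil$ and a monomorphism $\nu:|A|\to\lceil A\rceil$ with the following properties.

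1. For each invariant family $B$ over $\lceil A\rceil$, restriction $\prod_zB(z)\to\prod_aB(\nu a)$ is an equivalence.
2. $\||A|\|\simeq\|\lceil A\rceil\|$. If $A$ is provably a proposition, then $\lceil A\rceil\simeq\||A|\|$.

*Proof.* For a type $X$ in $\Delta$, let $E(X)$ be the category of pairs $(K,x)$ with $K\in\mathcal C$ and $\Delta,K\vdash x:X$. If $X$ is contractible, then $E(X)$ has a terminal object. Say that a function of $\mathsf T$ *preserves shape* if $E$ sends it to a weak homotopy equivalence.

A projection $\Sigma\,Y\,Z\to Y$ with provably contractible fibres preserves shape. Indeed, its comma category over $(K,y)$ is $E(\Sigma\,K\,Z[y])$, which has a terminal object, so Theorem A applies.

It follows that every equivalence $f:X\to Y$ of $\mathsf T$ preserves shape. Factor it as

$$X\longrightarrow\Sigma(y{:}Y)\,\Sigma(x{:}X)\;\mathsf{Id}\;Y\,(f\,x)\,y\longrightarrow Y.$$

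The second map is a projection with contractible fibres. The first is a section of the projection to $X$, whose fibres are singletons.

Now consider the functor $E(\Sigma(X{:}\mathsf U_i)X)\to E(\mathsf U_i)$. Its comma category over $(K,A)$ is $E(\Sigma\,K\,A)$. For $g:K'\to K$, the function $\Sigma\,K'\,A[g]\to\Sigma\,K\,A$ is an equivalence in $\mathsf T$, because $K$ and $K'$ are contractible. None of these facts about $\mathsf T$ needs function extensionality. By Theorem B, the homotopy fibre over $(K,A)$ is the classifying space of $E(\Sigma\,K\,A)$.

These homotopy fibres form a constant family $\lceil A\rceil$ over $|\mathsf U_i|$. The canonical map from a presheaf to the constant presheaf on the classifying space of its elements induces $\nu$. Factoring $\nu$ as a cofibration followed by a trivial fibration, we may take it to be a monomorphism.

At the stage $(K,b)$, an invariant family over $\lceil A\rceil$ is a local system on the classifying space of $E(\Sigma\,K\,A)$, with values in presheaves on $\mathcal B/b$. Its sections over $\lceil A\rceil$ and its sections over $|A|$ are both given by the limit of that local system. This proves (1).

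If $E(\Sigma\,K\,A)$ is nonempty, then some $A[g]$ is inhabited. By contractibility of $K'$ and $K$, and transport, $A$ is then inhabited over $K$. If $A$ is also a proposition, then $\Sigma\,K\,A$ is contractible, so $E(\Sigma\,K\,A)$ has a terminal object. This proves (2). ∎

For a syntactic function $c:X\to Y$, put

$$F_c(y)=\lceil\Sigma(x{:}X)\;\mathsf{Id}\;Y\,(c\,x)\,y\rceil,\qquad \bar c(x)=(c\,x,\ \nu(x,\mathsf{refl})).$$

**Lemma 4.4 (Induction principles).**

1. A product of invariant types over $|A|$ is invariant. The same holds for constant types.
2. *Path induction.* For an invariant family $B$ over $\sum_{y:|A|}|\mathsf{Id}\;A\;x\;y|$, every element of $B(x,\mathsf{refl})$ extends strictly to a section.
3. *Constructor induction.* For an invariant family $B$ over $\sum_{y:|Y|}F_c(y)$, every element of $\prod_xB(\bar c\,x)$ extends strictly to a section.

*Proof.* Apply Lemma 4.3(1) with $B=\mathcal I_i$ or $B=\mathcal D_i$. It shows that a family over $|A|$ extends to $\lceil A\rceil$, and a second application shows that the two products are equivalent. This gives (1).

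For (2), the shape of a singleton type is contractible by Lemma 4.3(2). So evaluation at $(x,\mathsf{refl})$ is an equivalence, and (R) applies.

For (3), we have

$$\prod_y\prod_{z:F_c(y)}B(y,z)\ \simeq\ \prod_x\prod_{y,e}B(y,\nu(x,e))\ \simeq\ \prod_xB(\bar c\,x).$$

The map $\bar c$ is a monomorphism because $\nu$ is one, so (R) applies again. ∎

When $c$ is $\mathsf{zero}$, $\mathsf{suc}$, weak pairing or the weak $\star$, its fibres are provably propositions. In these cases $c$ also has a strict retraction, so it is itself a monomorphism. We may then replace $F_c(y)$ in (3) by the equivalent element of $\Omega$. For weak pairing and the weak $\star$ that proposition is true.

### 4.4 Flabby types

Let $\mathcal LX=\sum_{\varphi:\Omega}(\varphi\to X)$ be the type of partial elements of $X$. We write $\langle x\rangle$ for the total element with value $x$. For $u:\varphi\to X$, put

$$\mathsf{Ext}_X(\varphi,u)=\sum_{x:X}\prod_{h:\varphi}x=u(h).$$

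**Definition 4.5.** A *flabby type* is an invariant type $X$ together with an element of $\mathsf{Flab}(X)=\prod_{\varphi,u}\mathsf{Ext}_X(\varphi,u)$.

By (R), the extensions can be made to agree strictly with $u$ on $\varphi$. Taking $\varphi$ false gives a *default* element.

**Lemma 4.6 (Flabby types).**

1. Contractible types, $\Omega$, $\mathcal I_i$, and $\mathcal LX$ for invariant $X$ are flabby. Flabby types are closed under $\Sigma$, and under products over invariant or syntactic types.
2. If $X$ is flabby, then so are $\mathsf{Ext}_X(\varphi,u)$ and $\mathsf{Flab}(X)$. The type of flabby types in $\mathcal I_i$ is flabby.
3. Let $X$ be flabby. For $h:\varphi$, let $g_h:Y_h\to X$ be a map with $Y_h$ flabby. Then $\sum_{x:X}\prod_{h:\varphi}\mathsf{fib}_{g_h}(x)$ is flabby.
4. If $X$ is flabby and $D$ is constant, then $D\to D^X$ is an equivalence.

*Proof.* (1) A partial family of types $X_h$ is extended by $\prod_hX_h$, using univalence. A partial proposition, or a partial element of $\mathcal LX$, is extended by taking the conjunction of the domains of definition. For $\Sigma$, extend the first component, transport the second, and extend that. Products are treated pointwise.

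(2) A partial element of $\mathsf{Ext}_X(\varphi,u)$, defined on $\psi$, is a partial element of $X$ on $\psi$ with a path to $u$ on $\varphi\wedge\psi$. Since $\varphi\vee\psi$ is the homotopy pushout, this amounts to a partial element on $\varphi\vee\psi$ that restricts to $u$. Extend it in $X$. The type $\mathsf{Flab}(X)$ is a product of such types, so it is flabby too.

Thus a partially given flabby structure on a flabby type extends to a total one. Given flabby types $X_h$, apply this to $\prod_hX_h$.

(3) The type is equivalent to $\sum_{y:\prod_hY_h}\mathsf{Ext}_X(\varphi,\lambda h.\,g_h(y\,h))$.

(4) Let $x_0$ be the default element. For $i:\mathbb I$, let $H(i,x)$ extend the partial element that is $x$ when $i=0$ and $x_0$ when $i=1$. For $f:X\to D$, the function $i\mapsto f(H(i,x))$ is constant by Lemma 4.2(4). Hence $f(x)=f(x_0)$, and evaluation at $x_0$ is an inverse. ∎

## 5 Carriers

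Identify two closed target terms if they have a common reduct. Let $\Lambda$ be the set of equivalence classes; in the strict case, keep only the classes of terminating terms. For a closed term $v$, the notation $v\Vdash w$ includes the assertion that the class of $v$ lies in $\Lambda$. Realizability is therefore always closed under reduction and expansion.

**Definition 5.1 (Assembly).** An *assembly* is a constant type $R$ with a decidable relation $\Vdash$ between $\Lambda$ and $R$, such that every element has a realizer.

By Lemma 4.2, the type $\mathsf{Asm}_i$ of assemblies in $\mathcal D_i$ is constant.

**Definition 5.2 (Carrier).** A *carrier* $X$ consists of a flabby type $W$ of *witnesses*, a relation ${\Vdash}:\Lambda\to W\to\Omega$, and a partial element of the type of skeletons. A *skeleton* is an assembly $R$ with a map $\pi:W\to\mathcal LR$ such that:

- $v\Vdash w$ holds exactly when $\pi w$ is defined and $v\Vdash\pi w$;
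- each fibre $W_\rho=\sum_w(\pi w=\langle\rho\rangle)$ is equipped with a flabby structure.

The carrier is *run-time* if its skeleton is defined. A witness is *good* if it has a realizer. We write $\mathsf{Car}_i$ for the type of carriers of level $i$.

A witness records what is known about a term at compile time, including its erased parts. The skeleton records what is visible at run time. In a run-time carrier, the good witnesses form the type $\sum_\rho W_\rho$.

The following lemma expresses that run-time information cannot depend on erased information.

**Lemma 5.3 (Rigidity).** Let $K$ be flabby, and let $Y:K\to\mathsf{Car}_i$ take run-time values. Then the assemblies $R_{Yk}$ form a constant family. For each $k_0$, evaluation $\prod_kR_{Yk}\to R_{Yk_0}$ is an equivalence, and all values of a section have the same realizers.

*Proof.* Apply Lemma 4.6(4) to $\mathsf{Asm}_i$, then to the resulting assembly, and then to the booleans. ∎

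### 5.1 Type formers

**Erasure.** Put $X^\omega=X$. The carrier $X^0$ has the witnesses of $X$, and every element of $\Lambda$ realizes every witness. It is run-time, with $R=1$; the only fibre is $W$.

**Unit and empty carriers.** Both have $W=1$ and are run-time. In $\mathbf 1$ the realizers are the terms that evaluate to $\star$, and $R=1$. In $\mathbf 0$ there are no realizers, and $R$ is empty.

**Intersections.** Let $X_a$ be a family indexed by a syntactic type. The carrier $\bigcap_aX_a$ has witnesses $\prod_aW_{X_a}$, and $v\Vdash f$ means that $v\Vdash f\,a$ for all $a$. It is run-time when all $X_a$ are. Its assembly consists of those $F:\prod_aR_{X_a}$ whose values have a common realizer. The map $\pi$ is defined on good witnesses, pointwise. The fibre over $F$ is $\prod_a(W_{X_a})_{Fa}$, which is flabby.

**Unions.** Let $X_z$ be a family indexed by a constant type. The carrier $\bigcup_zX_z$ has witnesses $\mathcal L(\sum_zW_{X_z})$. A term realizes such a witness if the witness has the form $\langle z,w\rangle$ and the term realizes $w$. The union is run-time when all $X_z$ are. Its assembly is $\sum_zR_{X_z}$, and the fibre over $(z,\rho)$ is $(W_{X_z})_\rho$.

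**Products and sums.** Let $X$ be a carrier and $Y:W_X\to\mathsf{Car}$. The witnesses of $\Pi_p(X,Y)$ and $\Sigma_p(X,Y)$ are $\prod_wW_{Yw}$ and $\sum_wW_{Yw}$. Realizability is defined as follows:

- $v\Vdash f$ if $\mathsf{app}_p(v,v')\Vdash f\,w$ whenever $v'\Vdash w$ in $X^p$;
- for $p=\omega$, $v\Vdash(w,u)$ if $v\to^*(v_1,v_2)$ with $v_1\Vdash w$ and $v_2\Vdash u$;
- for $p=0$, $v\Vdash(w,u)$ if $v\Vdash u$.

We define both skeletons on the proposition that $X^p$ is run-time and that $Yw$ is run-time for every good $w$ of $X^p$. Assume this, and let $R$ and $W_\rho$ refer to $X^p$. By Lemma 5.3, the assembly of $Yw$ is the same for all $w:W_\rho$. Call it $R_Y(\rho)$.

For the sum, take the assembly $\sum_\rho R_Y(\rho)$, with realizers given by the same clauses. The map $\pi$ acts componentwise. The fibre over $(\rho,\rho')$ is $\sum_{w:W_\rho}(W_{Yw})_{\rho'}$, which is flabby.

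For the product, take those $F:\prod_\rho R_Y(\rho)$ that have a realizer, again according to the same clause. Let $f$ be good. The function $w\mapsto\pi(f\,w)$ on $W_\rho$ is constant by Lemma 5.3. Call its value $F\rho$, and put $\pi f=\langle F\rangle$. Since each $W_\rho$ is inhabited, $f$ and $F$ have the same realizers.

Conversely, suppose that $\pi(f\,w)=\langle F\rho\rangle$ for all $\rho$ and all $w:W_\rho$. Then every realizer of $F$ realizes $f$, so $f$ is good. The fibre over $F$ is therefore equivalent to

$$\prod_{w:W_X}\ \sum_{u:W_{Yw}}\ \bigl(w\text{ is good}\to\pi u=\langle F(\pi w)\rangle\bigr).$$

Each factor is flabby by Lemma 4.6(3), applied to the projection $(W_{Yw})_{F(\pi w)}\to W_{Yw}$.

**Natural numbers.** Let $L$ be the initial algebra of $X\mapsto\mathcal L(1+X)$ in set-valued presheaves on $\mathcal B$. It is the union of the usual transfinite chain, which is computed in the same way in the ambient category. So $L$ is an invariant set that admits recursion with strict equations. It is flabby because $L\cong\mathcal L(1+L)$. Write $Z=\langle\mathsf{inl}\,{*}\rangle$ and $Sd=\langle\mathsf{inr}\,d\rangle$.

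For $n:|\mathbb N|$, the carrier $\mathbf N(n)$ has witnesses $L$. We let $v\Vdash d$ if there is a $k$ such that

$$d=S^kZ,\qquad \||\mathsf{Id}\;\mathbb N\;\underline k\;n|\|,\qquad v\Downarrow k.$$

This carrier is run-time. Its assembly is $\sum_k\||\mathsf{Id}\;\mathbb N\;\underline k\;n|\|$, which is constant by Lemma 4.3(2). The fibres are contractible.

### 5.2 The universe

**Theorem 5.4 (Universe).** There is a run-time carrier $\mathbf U_i$ with witnesses $\mathsf{Car}_i$, in which $v\Vdash X$ holds exactly when $v\in\Lambda$ and $X$ is run-time.

*Proof.* The type $\mathsf{Car}_i$ is invariant by Lemma 4.2. It is an iterated sum of the type of flabby types, a function type into $\Omega$, and a type of partial elements. So it is flabby.

Take the assembly $\mathsf{Asm}_i$, in which everything realizes everything. Let $\pi X$ be the assembly of $X$, when the skeleton of $X$ is defined. It remains to prove that the fibre over an assembly $R$ is flabby.

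In a run-time carrier the relation $\Vdash$ is determined by $\pi$. So this fibre is the type of maps $\pi':W\to\mathcal LR$, together with flabby structures on $W$ and on every $W_\rho$.

Let $(W_h,\pi_h)$ be such data, given for $h:\varphi$. Put

$$W=\sum_{x:\mathcal LR}\ \prod_{h:\varphi}\mathsf{fib}_{\pi_h}(x),$$

and let $\pi'$ be the first projection. On $\varphi$, the pair $(W,\pi')$ equals $(W_h,\pi_h)$ by univalence. The type $W$ is flabby by Lemma 4.6(3). Its fibre over $\langle\rho\rangle$ is $\prod_h(W_h)_\rho$, which is also flabby. By Lemma 4.6(2), these flabby structures can be chosen to extend the given ones. ∎

### 5.3 Identity and transport

Two witnesses can be equal outright, or they can merely agree at run time. An identity witness holds partial evidence of both kinds.

Let $X$ be a carrier and $w_0,w:W_X$. Let $\chi(w_0,w)$ be the proposition that $X$ is run-time and that $w_0$ and $w$ are good. Put

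$$Q(w_0,w)=\sum_{\chi(w_0,w)}(\pi w_0=\pi w).$$

Let $\iota:\mathcal LQ(w_0,w_0)$ be defined on $\chi(w_0,w_0)$, with the trivial path as its value.

**Definition 5.5 (Identity carrier).** The witnesses of $\mathbf I(X,w_0,w)$ are the pairs $(\alpha,\beta)$ with

$$\alpha:\mathcal LQ(w_0,w),\qquad\beta:\mathcal L\bigl((w,\alpha)=(w_0,\iota)\bigr).$$

Every element of $\Lambda$ realizes $(\alpha,\beta)$ if $\alpha$ or $\beta$ is defined, and there are no other realizers. The skeleton is defined on $\chi(w_0,w)$, with assembly $Q(w_0,w)$ and $\pi(\alpha,\beta)=\alpha$. We write $\mathsf{rfl}=(\iota,\langle\mathsf{refl}\rangle)$.

This is indeed a skeleton. On $\chi(w_0,w)$, the type $Q(w_0,w)$ is an identity type of $R_X$, so it is constant. Moreover $\iota$ is defined, so $\alpha$ is defined whenever $\beta$ is. The fibres are types of partial elements, so they are flabby.

Now fix $w_0$. Let $K_0$ be the type of triples $s=(w,\alpha,\beta)$, and put $s_0=(w_0,\mathsf{rfl})$. Let $K_\omega\subseteq K_0$ be the subtype on which $\alpha$ is defined. Call $s$ *trivial* if $\beta$ is defined. We need three observations.

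- The trivial triples form a singleton type, so they form a contractible type with centre $s_0$.
- The type $K_0$ is flabby, being a sum of flabby types.
- If $K_\omega$ has an element, then it contains $s_0$ and is flabby. Indeed, $\chi(w_0,w_0)$ then holds, and $\sum_wQ(w_0,w)$ is equivalent to the flabby fibre of $X$ over $\pi w_0$. The type $K_\omega$ is a sum over this fibre of types of partial elements.

Conversion does not distinguish erased from run-time occurrences of a term. Transport must therefore be defined for all motives, although it need only preserve realizers for run-time motives.

**Theorem 5.6 (Transport).** Let $r\in\{0,\omega\}$, $Y:K_0\to\mathsf{Car}$ and $u:W_{Ys_0}$. There is a section $j:\prod_sW_{Ys}$ with $j(s_0)=u$ and the following property. If $Y$ is run-time on $K_r$, and $s$ is trivial or lies in $K_r$, then every realizer of $u$ realizes $j(s)$.

*Proof.* If $s$ is trivial, there is a canonical path $s_0=s$. Transporting $u$ along it gives $u_s:W_{Ys}$, with the same realizers as $u$.

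Let $\psi(s)$ be the proposition that $s\in K_r$, that $Y$ is run-time on $K_r$, and that $u$ is good. Assume $\psi(s)$. Then $K_r$ is flabby and contains $s_0$. By Lemma 5.3 there is a unique section $\rho:\prod_{k:K_r}R_{Yk}$ with $\pi u=\langle\rho(s_0)\rangle$. All its values have the same realizers as $u$.

If $s$ is also trivial, then $u_s$ lies in the fibre $(W_{Ys})_{\rho(s)}$. That fibre is flabby. Hence, on $\psi(s)$, we obtain an element $j'(s)$ of it that equals $u_s$ whenever $s$ is trivial.

The elements $j'(s)$ and $u_s$ glue to a partial element of $W_{Ys}$, defined when $\psi(s)$ holds or $s$ is trivial. Let $j(s)$ be its extension. Then $j(s_0)=u$.

Finally, assume the hypotheses of the last claim, and let $v\Vdash u$. If $s$ is trivial, then $j(s)=u_s$. If $s\in K_r$, then $\psi(s)$ holds and $\pi(j\,s)=\langle\rho(s)\rangle$. In both cases $v\Vdash j(s)$. ∎

## 6 Soundness of extraction

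### 6.1 The interpretation

A context $\Gamma$ is interpreted by a family $\hat\Gamma$ over $|\Gamma|$. Given $\gamma:|\Gamma|$ and $\hat\gamma:\hat\Gamma(\gamma)$, which we usually suppress:

- a type $A$ is interpreted by a function $[\![A]\!]:|A|\to\mathsf{Car}$;
- a term $t:A$ is interpreted by a witness $[\![t]\!]$ of the carrier $[\![A]\!](t)$.

Extending a context adds a witness for the new variable. We write $[\![B]\!]_{a,w}$ for the interpretation of $B$ when its bound variable has value $a$ and witness $w$.

By path induction, each $e:|\mathsf{Id}\;A\;x\;y|$ gives a map $\tau_e$ from the witnesses of $[\![A]\!](x)$ to those of $[\![A]\!](y)$, with $\tau_{\mathsf{refl}}\equiv\mathrm{id}$. For a quotient, constructor induction extends $[\![A]\!]$ to a family $A'(q,z)$ of carriers, for $z:F_{\mathsf{class}}(q)$, with $A'(\overline{\mathsf{class}}\;a)\equiv[\![A]\!](a)$. We put

$$\begin{aligned}
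[\![\mathsf U_i]\!](X)&=\textstyle\bigcap_{x:|X|}\mathbf U_i\\
[\![\Pi_pAB]\!](f)&=\textstyle\bigcap_{a:|A|}\Pi_p\bigl([\![A]\!](a),\ \lambda w.\,[\![B]\!]_{a,w}(f\,a)\bigr)\\
[\![\Sigma_{k,p}AB]\!](s)&=\Sigma_p\bigl([\![A]\!](\mathsf{fst}\,s),\ \lambda w.\,[\![B]\!]_{\mathsf{fst}\,s,\,w}(\mathsf{snd}\,s)\bigr)\\
[\![\mathsf{Id}\;A\;x\;y]\!](e)&=\mathbf I\bigl([\![A]\!](y),\ \tau_e[\![x]\!],\ [\![y]\!]\bigr)\\
[\![A/R]\!](q)&=\textstyle\bigcup_{z:F_{\mathsf{class}}(q)}A'(q,z).
\end{aligned}$$

For weak pairs, the projections are those defined by $\mathsf{prodrec}$. The types $\mathbb N$, $\top_k$ and $\bot$ are interpreted by $\mathbf N(n)$, $\mathbf 1$ and $\mathbf 0$, and $[\![\mathsf{Lift}\,A]\!](a)=[\![A]\!](\mathsf{lower}\,a)$.

A witness for $A:\mathsf U_i$ is exactly a function $|A|\to\mathsf{Car}_i$. So these clauses also interpret types as terms.

**Theorem 6.1 (Model).** The interpretation extends to all terms. It commutes with substitution, and convertible terms have strictly equal interpretations.

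*Proof.* We give the witness of each former and check its equations. All constructions are internal, so they commute with substitution.

*Functions, pairs and units.* Abstraction, application, pairing, strong projections and $\star$ are interpreted by the corresponding ambient operations, and $\mathsf{lift}$ and $\mathsf{lower}$ by the identity. The $\beta$- and $\eta$-rules are inherited.

*Default witnesses.* The formers $\mathsf{emptyrec}$, $\mathsf{resp}$ and $\mathsf{set}$ have no computation rules. They receive default witnesses.

*Weak eliminators.* For a scrutinee $s$ we need a function from witnesses of $s$ to witnesses of the result. These functions form an invariant family over $s$. The branch supplies such a function when $s$ is a constructor application. Constructor induction extends it strictly, which gives the computation rule.

*Natural numbers.* Put $[\![\mathsf{zero}]\!]=Z$ and $[\![\mathsf{suc}\,n]\!]=S[\![n]\!]$. Write $N(n)$ for the term $\mathsf{natrec}(C;z;s;n)$. By recursion on $d:L$, we define for all $n$ a witness $\mathsf{rec}(d,n)$ of $[\![C]\!]_{n,d}(N(n))$.

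- If $d\equiv Z$ and $F_{\mathsf{zero}}(n)$ holds, extend $[\![z]\!]$ by constructor induction.
- If $d\equiv Sd'$ and $F_{\mathsf{suc}}(n)$ holds, extend $m\mapsto[\![s]\!]_{m,\,d',\,N(m),\,\mathsf{rec}(d',m)}$ by constructor induction.

These two propositions are disjoint. Extend the resulting partial witness strictly, by flabbiness. Both computation rules then hold strictly.

*Quotients.* Put $[\![\mathsf{class}\,a]\!]=\langle\nu(a,\mathsf{refl}),[\![a]\!]\rangle$. By constructor induction, the branch of $\mathsf{qrec}$ gives a witness of the result for every scrutinee $q$ with a total witness $\langle z,w\rangle$. Extend strictly to partial witnesses, by flabbiness. The computation rule holds strictly.

*Identity.* Put $[\![\mathsf{refl}]\!]=\mathsf{rfl}$. For $\mathsf J_r$ we need, for each endpoint $y$ and proof $e$, a function from witnesses of $y$ and $e$ to witnesses of the result. These functions form an invariant family, so by path induction it suffices to treat $(x,\mathsf{refl})$.

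There the pairs of witnesses form the type $K_0$ of Section 5.3, and the term being interpreted is $u$. We use the section $j$ of Theorem 5.6, for

$$Y(w,\alpha,\beta)=[\![P]\!]_{x,\,w,\,\mathsf{refl},\,(\alpha,\beta)}(u).$$

The computation rule holds up to a path. The inclusion of the instances $(x,[\![x]\!],\mathsf{refl},\mathsf{rfl})$ is a monomorphism, so (R) makes the rule strict.

This construction uses only the typing and computation rules of $\mathsf J$. Hence it also interprets $[]\text{-}\mathsf{cong}$, with $r=0$, motive $\mathsf{Id}\;(\mathsf{Erased}\,A)\;[x]\;[y]$ and base case $\mathsf{refl}$. ∎

### 6.2 The fundamental lemma

A substitution $\theta$ of closed target terms *realizes* $\hat\gamma$ on $V$ if $\theta(x)\Vdash\hat\gamma(x)$ for every $x\in V$.

**Theorem 6.2 (Fundamental lemma).** Let $\Gamma\vdash t:A$ and $V\blacktriangleright t$. Assume that $\Delta$ is consistent, or that the usage clause for $\mathsf{emptyrec}_0$ is not used. Then the following holds in the ambient model: for all $\gamma$ and $\hat\gamma$, if $\theta$ realizes $\hat\gamma$ on $V$, then $t^\bullet\theta\Vdash[\![t]\!]$.

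*Proof.* By induction on the typing derivation. Variables are immediate, and conversion follows from Theorem 6.1. The goal is always an invariant proposition. We may therefore choose realizers for good witnesses, and use path induction and constructor induction.

*Type formers.* The extracted term lies in $\Lambda$, so we must show that every value of $[\![t]\!]$ is run-time. This holds for $\mathbb N$, $\top_k$ and $\bot$, and it holds for universes by Theorem 5.4. The case of $\mathsf{Lift}$ is immediate.

For $\Pi_p$ and $\Sigma_{k,p}$, the carrier $[\![A]\!](a)^p$ is run-time. This is the induction hypothesis if $p=\omega$, and is automatic if $p=0$. Given a good witness $w$ of that carrier, extend $\theta$ by a realizer of $w$. The hypothesis for $B$ shows that $[\![B]\!]_{a,w}$ has run-time values, as Section 5.1 requires.

For $\mathsf{Id}\;A\;x\;y$, the hypotheses show that $[\![A]\!](y)$ is run-time and that $[\![x]\!]$ and $[\![y]\!]$ are good. Then $\tau_e[\![x]\!]$ is good by path induction, so $\chi$ holds.

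For $A/R$, every $A'(q,z)$ is run-time, by the hypothesis for $A$ and constructor induction.

*Functions.* Let $t=\lambda^px.b$, and let $v'\Vdash w$ in $[\![A]\!](a)^p$. The term $\mathsf{app}_p(t^\bullet\theta,v')$ reduces in zero or more steps to $b^\bullet[\theta,v''/x]$. If $p=\omega$, then $v''$ is $v'$ or its value, so $v''\Vdash w$. If $p=0$, there is no condition on $v''$. The hypothesis for $b$ applies in both cases. In the strict case $t^\bullet\theta$ is a value, so it lies in $\Lambda$. Application follows from the definition of realizability in $\Pi_p$.

*Pairs, projections, units and lifting.* These follow from the clauses for $\Sigma_p$ and $\mathbf 1$. In the strict case, the components of a pair have realizers and hence terminate.

*Weak eliminators.* Generalize over the scrutinee and its witness. By constructor induction we may assume that the scrutinee is a constructor application. The witness of the result is then that of the branch.

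If $r=0$, the extracted term is the extracted branch, and the new variables are unavailable. If $r=\omega$, the realizer of the scrutinee supplies realizers for the available components, and the extracted term reduces to the extracted branch at those realizers. In both cases the hypothesis for the branch applies.

*The empty type.* For $\mathsf{emptyrec}_\omega$, the hypothesis gives a realizer in $\mathbf 0$, which is impossible. For $\mathsf{emptyrec}_0$, the scrutinee gives an element of $|\bot|$. Every $K\in\mathcal C$ has a point in $\Delta$, so $|\bot|$ is empty when $\Delta$ is consistent.

*Natural numbers.* The constructors are immediate, using congruence for $\mathsf{suc}$. For $\mathsf{natrec}$, the realizer $v$ of the scrutinee $n$ gives a $k$ with $v\Downarrow k$, with witness $S^kZ$, and with $n$ provably equal to $\underline k$. By path induction we may take $n$ to be $\underline k$.

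We show by induction on $k$ that $\mathsf{natrec}\;(z^\bullet\theta)\;(s^\bullet\theta)\;v$ realizes $\mathsf{rec}(S^kZ,\underline k)$ for every $v\Downarrow k$. For $k=0$ it reduces to $z^\bullet\theta$. For a successor it reduces to $s^\bullet\theta$, instantiated with the predecessor and the recursive call. These are realizers by the definition of $\Downarrow$ and by the inner hypothesis. The hypothesis for $s$ then applies.

*Quotients.* The case of $\mathsf{class}$ is the definition of unions. For $\mathsf{qrec}$, the scrutinee has a witness $\langle z,w\rangle$, and its code realizes $w$. By constructor induction we may assume that the scrutinee is $\mathsf{class}\,a$ and that $z=\nu(a,\mathsf{refl})$. After a $\beta$-step, the hypothesis for the branch applies.

*Identity.* The witness $\mathsf{rfl}$ is realized by every element of $\Lambda$. For $\mathsf J_r(P;u;e)$, the hypothesis for $u$ gives $u^\bullet\theta\Vdash[\![u]\!]$. We must show that the same term realizes the witness of the result.

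Generalize over the endpoint, the proof and their witnesses; if $r=\omega$, keep the assumption that the witness of the proof is good. By path induction, take the endpoint and the proof to be $x$ and $\mathsf{refl}$. The witnesses then form a triple $s:K_0$, and the witness of the result is $j(s)$.

If $r=0$, the two bound variables of $P$ are unavailable. The hypothesis for $P$ therefore shows that $Y$ is run-time on all of $K_0$.

If $r=\omega$, then at every point of $K_\omega$ the witnesses of both bound variables are good. Choosing realizers for them, the hypothesis for $P$ shows that $Y$ is run-time on $K_\omega$. The witness of $e$ is good, so $s$ is trivial or lies in $K_\omega$.

In both cases Theorem 5.6 gives $u^\bullet\theta\Vdash j(s)$.

Finally, consider $[]\text{-}\mathsf{cong}$. For arbitrary witnesses of $A$, $x$ and $y$, the carriers of $\mathsf{Erased}\,A$ are run-time, and $\star$ realizes $[x]$ and $[y]$. So the motive is run-time on $K_0$. The extracted term realizes $\mathsf{rfl}$, and Theorem 5.6 applies as before. ∎

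**Theorem 6.3 (Operational erasure soundness).** Let $\Delta\vdash t:\mathbb N$ and $\emptyset\blacktriangleright t$. Assume that $\Delta$ is consistent, or that the usage clause for $\mathsf{emptyrec}_0$ is not used. Then, for either evaluation strategy, there are a natural number $k$ and a term $e$ such that

$$t^\bullet\Downarrow k\qquad\text{and}\qquad\Delta\vdash e:\mathsf{Id}\;\mathbb N\;\underline k\;t.$$

*Proof.* The projections from $\Delta,K$ to $\Delta$ form a global element $\delta$ of $|\Delta|$. The type $\hat\Delta(\delta)$ is an iterated sum of flabby types, so it has a default element. Apply Theorem 6.2 to these data, with $V=\emptyset$. The term $t^\bullet$ is closed, so $t^\bullet\Vdash[\![t]\!]$ in $\mathbf N(t)$.

Thus the ambient model validates the statement that there exists a $k$ with $t^\bullet\Downarrow k$ and $\||\mathsf{Id}\;\mathbb N\;\underline k\;t|\|$. Truncation is pointwise, so evaluating this statement at the terminal stage gives $k$ and $e$. ∎

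If $\Delta$ is consistent, then $k$ is the only number provably equal to $t$. In particular, the two strategies give the same result.

The proof treats quotients separately from everything else. It therefore also applies to $\mathsf T$ without quotients, with consistency understood in that theory. There, any finite list of instances of univalence is consistent by the simplicial model (Kapulkin and Lumsdaine 2021). For such contexts the theorem needs no further hypothesis, and the compiled program computes the value of $t$ in that model.

**Corollary 6.4 (Erased univalence stays erased).** Let $\Delta$ be consistent, and suppose that $\Delta\vdash e:\mathsf{Id}\;\mathsf U_0\;\mathbb N\;\mathbb N$ and $\emptyset\blacktriangleright e$. Then transport along $e$ provably fixes every numeral.

*Proof.* The term $\mathsf J_\omega(X\,e'.X;\underline k;e)$ satisfies the usage judgement, and its code evaluates to $k$. Apply Theorem 6.3. ∎

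## 7 Discussion

### 7.1 The restrictions are needed

The condition on the motive of $\mathsf J_0$ cannot be dropped, as the known example in Section 1 shows.

The endpoints in the usage rule for $\mathsf{Id}$ must also be checked. Otherwise $\mathsf J_0$ with motive $\mathsf{Id}\;\mathsf U_0\;\mathbb N\;X$ would turn the erased proof of Section 1 into a run-time proof, and $\mathsf J_\omega$ would then produce the wrong number.

The propositional equality in Theorem 6.3 cannot be replaced by reduction in the source language. Given a postulate $e:\mathsf{Id}\;\mathbb N\;\mathsf{zero}\;\mathsf{zero}$, the program $\mathsf J_0(\mathbb N;\mathsf{zero};e)$ is stuck.

Consistency is needed once $\mathsf{emptyrec}_0$ is allowed, since a postulate of type $\bot$ then gives a program that is extracted to $\mathsf{loop}$.

### 7.2 Other higher inductive types

The treatment of quotients uses only the point constructor and the computation rule of the eliminator on it. It never uses the relation or the fact that the quotient is a set.

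The same proof therefore covers any type with one non-recursive point constructor, whose higher constructors are erased and have no judgemental computation rules. Propositional truncation and the circle are examples.

## 8 Conclusions

Transport along erased identity proofs with run-time motives can be compiled away in the presence of any consistent erased postulates. The compiled program terminates, and its result is provably the value of the source program. This holds for a full hierarchy of universes, and in particular under erased univalence.

Several questions remain:

- Mechanize the argument, preferably in a constructive metatheory.
- Extend it to general inductive families and to first-class universe levels.
- Decide whether it extends to $\Pi$- and $\Sigma$-types whose argument is erased in terms but available in the codomain. The skeletons of Section 5.1 rely on this combination being excluded.
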